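\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dd}{\,\mathrm d}

\title[The barely supercritical giant: a short proof]
{The giant component of the configuration model: a short proof in the barely supercritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of van der Hofstad, Janson and Luczak on barely supercritical random graphs with given degrees. Write $D_n$ for the degree of a uniformly chosen vertex and $\rho_n$ for the survival probability of the associated branching process. The theorem says that the largest component has $(1+\op(1))n\rho_n\E D_n$ vertices and edges, and that every other component is of smaller order.

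The proof rests on a tangent to a concave function, a maximal inequality for independent random variables, and a random sample of half-edges. It also allows the original condition of supercriticality to be replaced by the strictly weaker condition $\rho_n^3\,n\E D_n^3\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random graph on $n$ vertices with prescribed degrees, and let $D_n$ be the degree of a uniformly chosen vertex. Molloy and Reed \cite{MR95,MR98} showed that, under regularity conditions, the sign of $\lim\E D_n(D_n-2)$ decides whether there is a component of linear size; see also \cite{JL,BR15}. When this limit is zero, the rate of convergence matters. Hatami and Molloy \cite{HM} found that the critical window has width $n^{-1/3}(\E D_n^3)^{2/3}$, and that inside it the largest component has order $n^{2/3}(\E D_n^3)^{-1/3}$.

Just above the window, the size of the largest component obeys a law of large numbers. Janson and Luczak \cite{JL} proved this when a moment of order greater than four is bounded, and Janson, Luczak, Windridge and House \cite{JLWH} when $D_n^3$ is uniformly integrable. For bounded degrees, Riordan \cite{Riordan} proved a central limit theorem. The general law of large numbers, with only a bounded second moment, is the main theorem of van der Hofstad, Janson and Luczak \cite{HJL}, stated as Theorem~\ref{T1} below. The corresponding result for $G(n,p)$ has short proofs \cite{NP,BR12}, but for Theorem~\ref{T1} we know of no proof other than the original one.

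The aim of this paper is to give a short and self-contained proof of Theorem~\ref{T1}. Like \cite{HJL}, we use the continuous-time exploration of \cite{JL}. The difficulty is that the drift and the fluctuations of this process depend on the tail of $D_n$, about which almost nothing is assumed. We observe that neither has to be evaluated. The single function
\[
 Q(t)=\sum_i d_i^3\e^{-d_it},
\]
where the $d_i$ are the degrees, bounds both the curvature of the mean from below and the fluctuations from above. The two bounds can therefore be compared directly. The comparison uses supercriticality only in the form $\rho_n^3\sum_i d_i^3\to\infty$, and so gives a stronger result, Theorem~\ref{T2}.

The rest of the argument consists of two one-sided bounds. Some component has at least the predicted number of \emph{vertices}, because the exploration stays positive. Any two components together have at most the predicted number of \emph{edges}, because at one fixed later time it is very negative. Since a connected graph with $v$ vertices has at least $v-1$ edges, these two bounds imply every assertion of the theorem, including uniqueness.

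\section{Model, assumptions and main results}

\subsection{The configuration model}

For each $n$, let $d_1,\dots,d_n$ be non-negative integers, depending on $n$, with even sum $\ell_n$. Attach $d_i$ half-edges to vertex $i$ and join the $\ell_n$ half-edges by a uniformly random perfect matching. The resulting multigraph is denoted by $G_n^*$. Conditioned on being simple, it becomes $G_n$, the uniformly random simple graph with these degrees.

The only result on random graphs that we quote is the following theorem of Janson \cite{Janson}: if $\ell_n\to\infty$ and $\sum_i d_i^2=O(\ell_n)$, then
\begin{equation}\label{simple}
 \liminf_{n\to\infty}\P(G_n^*\text{ is simple})>0.
\end{equation}

\subsection{Basic assumptions and notation}

Limits are taken as $n\to\infty$, and w.h.p.\ means with probability tending to $1$. We write $x_n\ll y_n$ if $x_n/y_n\to0$, and $x_n\asymp y_n$ if the ratio stays between two positive constants. The symbols $\op$ and $\Op$ refer to convergence and boundedness in probability. The letters $c$ and $C$ denote positive constants that may change from line to line, and inequalities are claimed only for large $n$.

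Let $D_n$ be the degree of a uniformly chosen vertex, and put
\[
 \mu_n:=\E D_n=\frac{\ell_n}{n},\qquad
 \eps_n:=\frac{\E D_n(D_n-2)}{\E D_n}.
\]
We make the same assumptions as \cite{HJL}.
\begin{enumerate}
\item[(A1)] $D_n$ converges in distribution to some $D$ with $0<\E D<\infty$.
\item[(A2)] $\E D_n^2=O(1)$.
\item[(A3)] $\P(D\notin\{0,2\})>0$.
\item[(A4)] $\eps_n\to0$.
\end{enumerate}
By (A1) and (A3), there is a fixed $k_0\notin\{0,2\}$ such that at least $cn$ vertices have degree $k_0$. Together with (A2), this gives
\begin{equation}\label{ell}
 \ell_n\asymp n,\qquad \sum_i d_i^2=O(\ell_n).
\end{equation}

\subsection{The size-biased distribution}

Let $D_n^*$ be the degree of the vertex carrying a uniformly chosen half-edge, and let $\rho_n$ be the survival probability of a Galton--Watson process with one ancestor and offspring distribution $D_n^*-1$. The offspring mean is $1+\eps_n$. Hence, when $\eps_n>0$, $\rho_n$ is the only solution in $(0,1]$ of
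\begin{equation}\label{rho}
 1-\rho_n=\frac1{\ell_n}\sum_i d_i(1-\rho_n)^{d_i-1}.
\end{equation}
Here and below, sums over $i$ omit the vertices of degree $0$.

\subsection{Main results}

Let $\cC_1$ and $\cC_2$ be the components with the largest and second largest numbers of vertices, with ties broken in any way, and with $\cC_2$ empty if the graph is connected. We write $v(\cC)$ and $e(\cC)$ for the numbers of vertices and edges of $\cC$.

\begin{theorem}[{\cite[Theorem 2.6]{HJL}}]\label{T1}
Assume \textup{(A1)--(A4)} and $\eps_n\gg n^{-1/3}(\E D_n^3)^{2/3}$. Then, in both $G_n$ and $G_n^*$,
\begin{align}
 v(\cC_1)&=(1+\op(1))\mu_n\rho_nn, & v(\cC_2)&=\op(\rho_nn),\label{tv}\\
 e(\cC_1)&=(1+\op(1))\mu_n\rho_nn, & e(\cC_2)&=\op(\rho_nn).\label{te}
\end{align}
\end{theorem}

We deduce this from the following statement.

\begin{theorem}\label{T2}
Assume \textup{(A1)--(A4)}, $\eps_n>0$ and
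\begin{equation}\label{super}
 \rho_n^3\,n\E D_n^3\to\infty.
\end{equation}
Then \eqref{tv} and \eqref{te} hold in both $G_n$ and $G_n^*$.
\end{theorem}

Condition \eqref{super} says that the predicted size $n\rho_n$ is much larger than the critical size $n^{2/3}(\E D_n^3)^{-1/3}$. Example~\ref{Ehub} satisfies \eqref{super} but not the hypothesis of Theorem~\ref{T1}.

\subsection{Discussion}

The exploration in Section~\ref{Sexplore} is that of \cite[Section 4]{JL}, and our process $Z$ is essentially the process $\widetilde A$ of \cite{JL,HJL}. Concavity of the suitably normalized mean appears in \cite[Lemma 5.5]{JL} and also plays a part in \cite{HJL}. The bounds in Lemma~\ref{Lalpha} are known; see \cite{Hoppe} and \cite[Theorem 3.1]{HJL}. Lemma~\ref{Lmax} is an instance of the standard symmetrization method for weighted empirical processes, for which see Marcus and Zinn \cite{MZ}. The uniqueness proofs in \cite{JL,HJL} already use the fact that a random half-edge tends to lie in a large component. Marking many random points in order to detect large clusters is also familiar from the ghost field of percolation theory \cite{AB}.

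Three changes account for the gain over \cite{HJL}. First, Lemma~\ref{Ltangent} takes the scale of the drift to be the intercept of a tangent. This replaces the truncated moment estimates and compactness arguments for the survival probability and the drift. Second, the start of the exploration is never analysed. It is then enough to use Lemma~\ref{Lmax}, in place of a semimartingale inequality with a dyadic decomposition, and the maximum degree needs no separate treatment. Third, the upper bound and uniqueness come together from one value of $Z$. We need not locate the ends of the giant component in the exploration, or follow a second large component. The results of \cite{HJL} on the critical window and on cycles are not considered here.

\section{The branching process survival probability}\label{Ssurv}

Assume (A1)--(A4) and $\eps_n>0$. From now on we write $\ell,\eps,\rho$ for $\ell_n,\eps_n,\rho_n$. For $t\ge0$, define
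\[
 f(t):=\sum_i d_i\bigl(1-\e^{-(d_i-2)t}\bigr),\qquad
 Q(t):=\sum_i d_i^3\e^{-d_it}.
\]
The function $Q$ is decreasing, with $Q(0)=n\E D_n^3$. The function $f$ is concave, with
\[
 f(0)=0,\qquad f'(0)=\eps\ell,\qquad
 f''(t)=-\sum_i d_i(d_i-2)^2\e^{-(d_i-2)t}.
\]
Uniformly for $0\le t\le1$, we have
\begin{equation}\label{curv}
 |f''(t)|\asymp Q(t)\ge cn.
\end{equation}
Indeed, if $d_i\ne2$, the ratio of the $i$th terms of $|f''(t)|$ and $Q(t)$ lies in $[1/9,\e^2]$. The vertices of degree $2$ contribute nothing to $f''$ and at most $8n$ to $Q(t)$, while those of degree $k_0$ contribute at least $cn$ to $Q(t)$.

\begin{lemma}\label{Lalpha}
For large $n$, the number $\alpha:=-\log(1-\rho)$ is finite and satisfies $f(\alpha)=0$ and
\[
 c\eps/\E D_n^3\le\alpha\le C\eps.
\]
In particular, $\alpha\to0$ and $\alpha\sim\rho$.
\end{lemma}

\begin{proof}
By Taylor's formula, for each $t>0$ there is $\theta\in(0,t)$ with
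\begin{equation}\label{taylor}
 f(t)/t=\eps\ell-\tfrac12t|f''(\theta)|.
\end{equation}
This is positive for small $t$. By \eqref{ell} and \eqref{curv}, it is negative at $t=C\eps$ if $C$ is large enough. So $f$ has a zero $t_0\in(0,C\eps)$. The equation $f(t_0)=0$ says that $1-\e^{-t_0}$ solves \eqref{rho}, and hence $t_0=\alpha$. Finally, \eqref{taylor} at $t=\alpha$ and \eqref{curv} give $\eps\ell\le C\alpha Q(0)$, which is the lower bound.
\end{proof}

The next lemma provides a scale $\gamma$ for the drift and a scale $\sigma$ for the fluctuations.

\begin{lemma}\label{Ltangent}
Assume also \eqref{super}. Fix $\delta\in(0,1/4)$, and let
\[
 a:=\delta\alpha,\qquad \gamma:=f(a)-af'(a),\qquad
 \sigma:=(\gamma/\alpha)^{1/2}.
\]
Then
\begin{equation}\label{signal}
 f(t)\ge\delta\gamma\quad\text{for }a\le t\le\alpha-a,
 \qquad f(\alpha+a)\le-\delta\gamma,
\end{equation}
and, with an implied constant depending on $\delta$,
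\begin{equation}\label{scales}
 \alpha Q(a)=O(\sigma^2),\qquad 1/\alpha\ll\sigma\ll\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $f(t)-tf'(t)$ is $t|f''(t)|$. Since $Q$ is decreasing, \eqref{curv} gives
\begin{equation}\label{key}
 \gamma=\int_0^a t|f''(t)|\dd t\ge cs^2Q(s)
 \qquad\text{for every }s\in(0,a].
\end{equation}
In particular, $\gamma>0$.

On $[0,a]$, replace $f$ by its tangent at $a$. The new function is concave, and equals $\gamma$ at $0$ and $0$ at $\alpha$. It therefore lies above the line $\gamma(1-t/\alpha)$ for $t\le\alpha$, and below it for $t\ge\alpha$. This proves \eqref{signal}.

Taking $s=a$ in \eqref{key} gives $\alpha Q(a)=O(\gamma/\alpha)=O(\sigma^2)$. Next take $s=Q(0)^{-1/3}$, which is allowed because \eqref{super} says that $s\ll\alpha$. As $sd_i\le1$ for every $i$, we have $Q(s)\ge Q(0)/\e=s^{-3}/\e$. Thus $\alpha\gamma\ge c\alpha/s\to\infty$, and it remains to note that $\alpha\sigma=\gamma/\sigma=(\alpha\gamma)^{1/2}$.
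\end{proof}

Since $\ell^3\ge\sum_i d_i^3$, condition \eqref{super} also implies
\begin{equation}\label{large}
 \alpha\ell\to\infty.
\end{equation}

\begin{example}[One hub]\label{Ehub}
This example is not needed for the proofs. Let $n=4q+1$, and take $3q$ vertices of degree $1$, $q$ of degree $3$, and one of even degree $\Delta$, where $n^{1/3}\ll\Delta\ll n^{1/2}$. (Such sequences are discussed in \cite[Section 1.2]{HM} and \cite[Example 6.3]{HJL}.) Then (A1)--(A4) hold, but $\eps\asymp\Delta^2/n\asymp n^{-1/3}(\E D_n^3)^{2/3}$, so Theorem~\ref{T1} does not apply. Here
\[
 f(t)=\Delta\bigl(1-\e^{-(\Delta-2)t}\bigr)-3q\bigl(\e^t+\e^{-t}-2\bigr),
\]
so $f\bigl(x\sqrt{\Delta/(3q)}\bigr)=(1-x^2+o(1))\Delta$ for each fixed $x>0$. Hence $\rho\sim\sqrt{\Delta/(3q)}$ and $\rho\Delta\to\infty$. Theorem~\ref{T2} applies and gives $v(\cC_1)=(1+\op(1))\sqrt{3n\Delta}$.
\end{example}

\section{A maximal inequality}

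\begin{lemma}\label{Lmax}
Let $\xi_i$ be finitely many independent exponential random variables with rates $\lambda_i>0$, and let $X(t):=\sum_i\lambda_i\ind{\xi_i\le t}$. For $0\le a\le b$,
\[
 \E\sup_{a\le t\le b}|X(t)-\E X(t)|^2\le32\,b\sum_i\lambda_i^3\e^{-\lambda_ia}.
\]
\end{lemma}

\begin{proof}
Let $X'$ be defined from an independent copy $(\xi_i')$ of $(\xi_i)$. By Jensen's inequality, it suffices to prove the bound with $X'(t)$ in place of $\E X(t)$. Put $u_i:=\min(\xi_i,\xi_i')$, $w_i:=\max(\xi_i,\xi_i')$ and $s_i:=\operatorname{sign}(\xi_i'-\xi_i)$. Then
\[
 \ind{\xi_i\le t}-\ind{\xi_i'\le t}=s_i\bigl(\ind{u_i\le t}-\ind{w_i\le t}\bigr),
\]
and this vanishes throughout $[a,b]$ unless $i\in I:=\{i:u_i\le b,\ w_i>a\}$. So, for $t\in[a,b]$,
\[
 X(t)-X'(t)=\sum_{i\in I:\,u_i\le t}s_i\lambda_i-\sum_{i\in I:\,w_i\le t}s_i\lambda_i.
\]
Given all the $u_i$ and $w_i$, the $s_i$ are independent uniform signs. Each of the two sums then runs through partial sums of $(s_i\lambda_i)_{i\in I}$, taken in a fixed order. By Doob's $L^2$ inequality, the maximum of its square has conditional mean at most $4\sum_{i\in I}\lambda_i^2$. Hence
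\[
 \E\sup_{a\le t\le b}|X(t)-X'(t)|^2\le16\sum_i\lambda_i^2\P(i\in I).
\]
Finally, $\P(i\in I)\le2\P(\xi_i\le b)\P(\xi_i'>a)\le2b\lambda_i\e^{-\lambda_ia}$.
\end{proof}

\section{The supercritical case}

\subsection{The exploration}\label{Sexplore}

Give each half-edge a clock that rings once, at an exponential time of rate $1$. Let $h_1,h_2,\dots$ be uniformly random half-edges, sampled with replacement and called \emph{seeds}. All clocks and seeds are independent. Initially every half-edge is \emph{free}. A vertex is \emph{awake} when at least one of its half-edges is no longer free. Starting at time $0$, alternate the following two steps until all half-edges are paired.
\begin{enumerate}
\item[\textsf{C1}] If some awake vertex has a free half-edge, select such a half-edge by a fixed rule. Otherwise select the first free seed, and call its vertex a \emph{root}. The selected half-edge ceases to be free. This step takes no time.
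\item[\textsf{C2}] Wait until the clock of a free half-edge rings. This half-edge ceases to be free and is paired with the selected one.
\end{enumerate}
If no awake vertex has a free half-edge just after \textsf{C2}, we say that a component is \emph{completed}. The vertices awakened from the choice of a root up to the next completion form one component.

Condition on the seeds. When $j$ edges have been formed and \textsf{C2} begins, there are $\ell-2j-1$ free half-edges, whose remaining times are independent exponentials of rate $1$. The partner is therefore uniform among them, and the successive waiting times are
\begin{equation}\label{wait}
 \frac{E_j}{\ell-2j-1},\qquad 0\le j<m:=\ell/2,
\end{equation}
with $E_j$ independent exponentials of rate $1$. In particular, the matching is uniform whatever the seeds are. Thus the procedure generates $G_n^*$, and \emph{$G_n^*$ is independent of the seeds}.

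Let $\xi_i$ be the first time that a clock at vertex $i$ rings, whether or not its half-edge is still free. The $\xi_i$ are independent exponentials with rates $d_i$. Let $N(t)$ be the number of edges formed in $[0,t]$, and set
\[
 V(t):=\sum_i\ind{\xi_i\le t},\qquad
 W(t):=\sum_i d_i\ind{\xi_i\le t},\qquad
 Z(t):=W(t)-2N(t).
\]
By construction, every vertex with $\xi_i\le t$ is awake at time $t$, and any other awake vertex is a root.

\begin{lemma}\label{Lexplore}
Let $t\ge0$ and $k\ge1$, and let $S_k:=\sum_{j\le k}d(h_j)$, where $d(h)$ is the degree of the vertex carrying $h$.
\begin{enumerate}
\item[\textup{(i)}] If $Z(t)>0$, then no component is completed at time $t$.
\item[\textup{(ii)}] If $Z(t)<-S_k$, then the components containing $h_1,\dots,h_k$ have at most $N(t)$ edges in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When a component is completed, all half-edges at awake vertices are paired, so $W(t)\le2N(t)$.

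(ii) All $2N(t)$ paired half-edges belong to awake vertices. So the roots chosen up to time $t$ have total degree at least $2N(t)-W(t)>S_k$, and one of them came from a seed $h_j$ with $j>k$. When that seed was selected, none of $h_1,\dots,h_k$ was free, and their components had all been completed.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Assume the hypotheses of Theorem~\ref{T2}. Fix $\delta\in(0,1/4)$, and take $a,\gamma,\sigma$ from Lemma~\ref{Ltangent}.

\begin{lemma}\label{Lconc}
Uniformly for $t\in[a,2\alpha]$,
\begin{equation}\label{ZN}
 Z(t)=\e^{-2t}f(t)+\Op(\sigma),\qquad N(t)=t\ell+\op(\alpha\ell).
\end{equation}
Furthermore, $V(\alpha-a)=(1-\delta+\op(1))\alpha\ell$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lmax} with $\lambda_i=d_i$ and $b=2\alpha$, together with \eqref{scales}, shows that uniformly on $[a,2\alpha]$,
\begin{equation}\label{W}
 W(t)=\sum_i d_i(1-\e^{-d_it})+\Op(\sigma).
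\end{equation}

The denominator in \eqref{wait} lies between $2(m-1-j)$ and $2(m-j)$. With these two denominators we get the spacings of a sample of $m-1$, respectively $m$, independent exponentials of rate $2$. Hence $N^-\le N\le N^+$, where $N^-$ and $N^+$ are distributed as the counting processes of such samples. The means of $2N^\pm(t)$ are within $2$ of $\ell(1-\e^{-2t})$. Applying Lemma~\ref{Lmax} to $2N^\pm$ and using \eqref{large}, we get, again uniformly,
\begin{equation}\label{N}
 2N(t)=\ell(1-\e^{-2t})+\Op\bigl(\sqrt{\alpha\ell}\bigr).
\end{equation}
As $\alpha\to0$ and $\alpha\ell\to\infty$, this gives the estimate for $N$ in \eqref{ZN}. By \eqref{ell}, \eqref{curv} and \eqref{scales}, $\alpha\ell=O(\alpha Q(a))=O(\sigma^2)$. Subtracting \eqref{N} from \eqref{W} thus gives the estimate for $Z$.

Finally, $V(t)$ is a sum of independent indicators, so its variance is at most its mean. By \eqref{ell}, the mean is $\sum_i(1-\e^{-d_it})=t\ell+O(t^2\ell)$. Take $t=\alpha-a$ and apply Chebyshev's inequality and \eqref{large}.
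\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{simple} and \eqref{ell}, an event that holds w.h.p.\ for $G_n^*$ also holds w.h.p.\ for $G_n$. So we consider only $G_n^*$. Since $\sigma\ll\gamma$ and $\alpha\to0$, \eqref{signal} and \eqref{ZN} show that w.h.p.
\begin{equation}\label{sign}
 Z(t)>0\quad\text{for all }t\in[a,\alpha-a],\qquad
 Z(\alpha+a)<-\delta\gamma/2.
\end{equation}

\emph{A lower bound for vertices.}
By \eqref{sign} and Lemma~\ref{Lexplore}(i), w.h.p.\ all vertices awakened during $(a,\alpha-a]$ lie in one component. At least $V(\alpha-a)$ vertices are awake at time $\alpha-a$. At most $2N(a)+1$ are awake at time $a$, since each has a half-edge that is not free. By Lemma~\ref{Lconc}, therefore, w.h.p.
\begin{equation}\label{lower}
 v(\cC_1)\ge V(\alpha-a)-2N(a)-1\ge(1-4\delta)\alpha\ell.
\end{equation}

\emph{An upper bound for edges.}
Let $k:=\lceil\sigma\rceil$, so that $1/\alpha\ll k\ll\gamma$ by \eqref{scales}. We have $\E S_k=k\sum_i d_i^2/\ell=O(k)$, so w.h.p.\ $S_k\le\delta\gamma/2$ by Markov's inequality. By \eqref{sign} and Lemma~\ref{Lexplore}(ii), w.h.p.\ the components containing $h_1,\dots,h_k$ have at most $N(\alpha+a)$ edges in total.

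Let $\cK_1$ and $\cK_2$ be the two components of $G_n^*$ with the most edges, with ties broken by a fixed rule. The seeds are independent of $G_n^*$. Given $G_n^*$, a specified component with at least $\delta\alpha\ell$ edges thus avoids $h_1,\dots,h_k$ with probability at most $(1-2\delta\alpha)^k=o(1)$. So w.h.p.\ each of $\cK_1$ and $\cK_2$ either contains one of these seeds or has fewer than $\delta\alpha\ell$ edges. By \eqref{ZN}, it follows that w.h.p.
\begin{equation}\label{upper}
 e(\cC_1)+e(\cC_2)\le e(\cK_1)+e(\cK_2)
 \le N(\alpha+a)+2\delta\alpha\ell\le(1+4\delta)\alpha\ell.
\end{equation}

\emph{Conclusion.}
Every component satisfies $v(\cC)\le e(\cC)+1$. Hence \eqref{lower} and \eqref{upper} give, w.h.p.,
\begin{gather*}
 (1-4\delta)\alpha\ell\le v(\cC_1)\le e(\cC_1)+1\le(1+4\delta)\alpha\ell+1,\\
 v(\cC_2)-1\le e(\cC_2)\le8\delta\alpha\ell+1.
\end{gather*}
Since $\delta$ is arbitrarily small, $\alpha\ell\sim\mu_n\rho_nn\to\infty$ and $\mu_n=O(1)$, this proves \eqref{tv} and \eqref{te}.
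\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The hypothesis implies $\eps_n>0$ for large $n$. By Lemma~\ref{Lalpha},
\[
 \rho_n^3\,n\E D_n^3\ge\frac{c\,n\eps_n^3}{(\E D_n^3)^2}\to\infty,
\]
so Theorem~\ref{T2} applies.
\end{proof}

\end{document}
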